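# Thermalization of non-abelian Kitaev models and separability idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Kitaev's quantum double model on the torus thermalizes rapidly at every positive temperature, for every finite group and, more generally, every finite-dimensional C\*-Hopf algebra. Its Davies semigroup satisfies a complete modified logarithmic Sobolev inequality. For the usual transition rates the constant is at least $e^{-O(1+\beta)}$, independently of the system size. The mixing time on the $N\times N$ torus is therefore at most $e^{O(1+\beta)}\log N$. To our knowledge, such an inequality was available only for abelian models, and the best bound on the spectral gap for non-abelian groups was doubly exponentially small in $\beta$. The central tool is the commutation of symmetric separability idempotents in a crossed product, applied to the algebra of observables instead of the state space.

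## 1 Introduction

The Kitaev model [Ki] stores quantum information in the ground states of a commuting Hamiltonian on a surface. Its input is a finite group or a finite-dimensional C\*-Hopf algebra [BMCA]. Abelian groups give the toric code and its relatives, and all other inputs give non-abelian anyons.

A basic question is how long this information survives contact with a heat bath at inverse temperature $\beta$. The standard description of the bath is the Davies semigroup [Da]. Its spectral gap is bounded below uniformly in the system size for the toric code [AFH]. For abelian quantum doubles the relaxation obeys an *Arrhenius law*, meaning that its time scale is at most $e^{O(\beta)}$ [KLT]. This limits the entropic protection proposed in [BAP]. Lucia, Pérez-García and Pérez-Hernández [LPP] proved a uniform gap for all finite groups, with a lower bound that is doubly exponentially small in $\beta$.

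A gap only gives a mixing time polynomial in the system size. A logarithmic mixing time follows from a modified logarithmic Sobolev inequality, which has been established for the toric code and related abelian models [S+]. As far as we know, this leaves three problems open: rapid mixing for non-abelian groups, the Arrhenius law for these groups, and a uniform gap for general Hopf algebras.

The main result of this paper, Theorem 20, settles all three. The relative entropy to the Gibbs state decays at a rate independent of the system size and at least $g_{\min}e^{-C(1+\beta)}$, where $g_{\min}$ is the smallest transition rate of the bath. The result also allows position-dependent anyon masses and an arbitrary reference system.

Our starting point is an idea of Koppen [Ko]. To build Kitaev models with defects, he replaces the Haar integral by the symmetric separability idempotent. He then shows that the idempotents of the two factors of a crossed product commute in the enveloping algebra, so that they give commuting projectors on any bimodule. We take this bimodule to be the algebra of all observables, on which the projectors are conditional expectations. The boundary of a rectangle carries a ring of algebras which do not commute, but in which neighbours form crossed products. Their conditional expectations therefore commute. This replaces the commutation up to phases that is available in abelian models.

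The proof proceeds in the following steps. In Subsection 2.3 we obtain exact commuting squares for overlapping rectangles. In Subsection 2.4 we show that removing one vertex term and one adjacent plaquette term makes all other terms in a rectangle average to a scalar. These two facts give an almost exact factorization of relative entropy above a length scale $e^{O(\beta)}$ (Subsection 3.1). Below that scale we move the removed pair through the lattice, which gives the Arrhenius law (Subsection 3.2). Subsections 3.3 and 3.4 combine the two regimes.

Several ingredients come from earlier work. Expanding the Gibbs weight over subsets of terms follows Hastings [Ha]. The argument below the thermal length scale is a version of the canonical paths of [Te, KLT]. The recursion over scales is classical [Ce] and was used for quantum systems in [KB, S+]. The passage from the completely positive order to relative entropy is due to Gao and Rouzé [GR]; see also [GJLL]. Apart from standard facts, the only result we use without proof is Proposition 19, which is applied to regions of bounded size.

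## 2 Local algebras of the Kitaev model

### 2.1 Hopf-algebraic data at vertices and plaquettes

Fix a C\*-Hopf algebra $H$ of finite dimension $n$. We use Sweedler notation and the following standard facts [BMCA]. The antipode satisfies $S^2=\mathrm{id}$. The idempotent Haar integrals $\ell\in H$ and $\lambda\in H^*$ are cocommutative and $S$-invariant. The functionals $h\mapsto\lambda(h)$ and $f\mapsto f(\ell)$ are the normalized traces of the regular representations of $H$ and $H^*$, and we denote both by $\operatorname{tr}$. In particular, a positive element $x$ with $\operatorname{tr}x=1$ satisfies $x\le n$.

Consider the square lattice on the torus $\mathbb T=\mathbb Z_N^2$, with $N\ge8$ and oriented edges. Each edge carries the Hilbert space $H$ with $\langle x,y\rangle=\lambda(x^*y)$. Let $\mathcal B$ be the algebra of operators on the tensor product of these spaces, and $\tau$ its normalized trace.

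A *cell* is a vertex or a plaquette. Its four edges are cyclically ordered clockwise. Put $H_j=H$ for a vertex $j$ and $H_j=H^*$ for a plaquette $j$. On an edge $e$ of $j$ there is a \*-representation $\pi_{j,e}$ of $H_j$:

- $\pi_{j,e}(h)x$ is $hx$ if $j$ is the source of $e$, and $xS(h)$ if $j$ is its target;
- $\pi_{j,e}(f)x$ is $x_{(1)}f(x_{(2)})$ if $j$ lies to the right of $e$, and $f(Sx_{(1)})x_{(2)}$ if $j$ lies to its left.

The unitary $S$ exchanges the two formulas in each line, so we may reverse edges freely.

**Definition 1.** An *arc* at a cell $j$ is a sequence $\alpha=(e_1,\dots,e_k)$ of at most four clockwise consecutive edges of $j$. We put
$$\pi_\alpha(x)=\pi_{j,e_1}(x_{(1)})\cdots\pi_{j,e_k}(x_{(k)}),\qquad \mathcal A_\alpha=\pi_\alpha(H_j).$$

**Lemma 2.** *Arcs at two distinct vertices, or at two distinct plaquettes, give commuting algebras.*

*Now let $\alpha$ be an arc at a vertex $v$ and $\gamma$ an arc at a plaquette $p$ with corner $v$. Let $e,e'$ be the common edges of $v$ and $p$, where $e'$ follows $e$ around $v$.*

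*(a) If $(e,e')$ is a subarc of $\alpha$ and $(e',e)$ is a subarc of $\gamma$, then $\mathcal A_\alpha$ and $\mathcal A_\gamma$ commute.*

*(b) If both arcs contain $e$ and neither contains $e'$, then*
$$\pi_\gamma(f)\pi_\alpha(h)=f_{(1)}(h_{(2)})\,\pi_\alpha(h_{(1)})\pi_\gamma(f_{(2)}).$$

*(c) If both arcs contain $e'$ and neither contains $e$, then*
$$\pi_\gamma(f)\pi_\alpha(h)=f_{(2)}(Sh_{(1)})\,\pi_\alpha(h_{(2)})\pi_\gamma(f_{(1)}).$$

*Proof.* The first assertion holds because left and right multiplication commute, as do the left and right coactions. For the rest, orient $e$ and $e'$ away from $v$. Then $p$ lies to the right of $e$ and to the left of $e'$.

For (a), coassociativity reduces us to arcs of length two. These act by
$$x\otimes y\mapsto h_{(1)}x\otimes h_{(2)}y,\qquad x\otimes y\mapsto f(S(y_{(1)})x_{(2)})\,x_{(1)}\otimes y_{(2)}.$$
The two maps commute because $S(h_{(2)})h_{(1)}=\varepsilon(h)1$.

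In (b), the edge $e$ is last in $\alpha$ and first in $\gamma$. On this edge the formula follows from $\Delta(hx)=\Delta(h)\Delta(x)$, and coassociativity extends it to the arcs. In (c), the edge $e'$ is first in $\alpha$ and last in $\gamma$, and we use in addition that $S$ reverses products. ∎

If $x\in H_j$ is cocommutative, its iterated coproducts are invariant under cyclic shifts. All four arcs of length four then give the same operator, denoted $\pi_j(x)$. By Lemma 2, such operators at distinct cells commute. The cocommutative elements form a unital \*-subalgebra of $H_j$.

**Definition 3.** Fix a finite list of self-adjoint cocommutative elements of $H$ and $H^*$. For each cell $j$ choose $h_j\in H_j$ from this list. The *Hamiltonian* is $\mathsf H=\sum_j\pi_j(h_j)$, and $\sigma=e^{-\beta\mathsf H}/\operatorname{Tr}e^{-\beta\mathsf H}$ is its Gibbs state.

**Examples 4.**

1. Taking $-\ell$ at every vertex and $-\lambda$ at every plaquette gives the model of [BMCA]. For $H=\mathbb CG$ it is Kitaev's original model.
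2. For $H=\mathbb CG$, central elements at the vertices and class functions at the plaquettes assign arbitrary masses to charges and fluxes.

### 2.2 Symmetric separability idempotents as conditional expectations

Let $\mathcal A\subseteq\mathcal B$ be a unital \*-subalgebra with blocks of sizes $k_i$ and matrix units $e^i_{rs}$. Its unique symmetric separability idempotent [Ko, Subsection 3.2] is $\sum_{i,r,s}k_i^{-1}e^i_{rs}\otimes e^i_{sr}$. It acts on the bimodule $\mathcal B$ by
$$P_{\mathcal A}(X)=\sum_{i,r,s}k_i^{-1}e^i_{rs}Xe^i_{sr}.\tag{1}$$

This is the trace-preserving conditional expectation onto the commutant $\mathcal A'$, and hence an orthogonal projection for the Hilbert–Schmidt product. It maps $\mathcal A$ onto its centre and satisfies $P_{\mathcal A}(aX)=P_{\mathcal A}(Xa)$ for $a\in\mathcal A$. Commuting algebras have commuting projections.

Write $P_\alpha=P_{\mathcal A_\alpha}$. By uniqueness, the idempotent of a vertex arc is the image of
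$$\ell_{(1)}\otimes S\ell_{(2)}=S\ell_{(1)}\otimes\ell_{(2)}=\ell_{(2)}\otimes S\ell_{(1)}=S\ell_{(2)}\otimes\ell_{(1)}.\tag{2}$$
For plaquette arcs the same holds with $\lambda$ in place of $\ell$.

The relations in Lemma 2(b) and (c) are those of a crossed product. The first assertion below is therefore an instance of Koppen's commutation lemma. We give a direct proof.

**Lemma 5.** *In the situation of Lemma 2(b) or (c), the projections $P_\alpha$ and $P_\gamma$ commute. Moreover,*
$$P_\alpha(\pi_\gamma(f))=\operatorname{tr}(f)1,\qquad P_\gamma(\pi_\alpha(h))=\operatorname{tr}(h)1.$$

*Proof.* Consider case (b) and write $\pi=\pi_\alpha$. For $a=\pi_\gamma(f)$ put
$$a\triangleleft h=\pi(Sh_{(1)})\,a\,\pi(h_{(2)})=f_{(1)}(h)\,\pi_\gamma(f_{(2)})\in\mathcal A_\gamma.$$
If $X\in\mathcal A_\gamma'$, then
$$aP_\alpha(X)=\pi(\ell_{(1)})(a\triangleleft\ell_{(2)})X\pi(S\ell_{(3)})=\pi(\ell_{(1)})X(a\triangleleft\ell_{(2)})\pi(S\ell_{(3)})=P_\alpha(X)a.$$
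So the orthogonal projection $P_\alpha$ preserves the range of $P_\gamma$, and the two projections commute. Also $P_\alpha(a)=a\triangleleft\ell=f(\ell)1$. Finally,
$$\pi_\gamma(f_{(1)})\pi(h)\pi_\gamma(Sf_{(2)})=f(h_{(2)})\pi(h_{(1)}),$$
and taking $f=\lambda$ gives the last formula.

In case (c) we use the opposite coproducts, which by (2) give the same projections. The two identities needed are
$$\pi(Sh_{(2)})\,a\,\pi(h_{(1)})=f_{(2)}(Sh)\,\pi_\gamma(f_{(1)}),\qquad \pi_\gamma(f_{(2)})\pi(h)\pi_\gamma(Sf_{(1)})=f(Sh_{(1)})\pi(h_{(2)}).$$
Both follow from Lemma 2(c). ∎

### 2.3 Algebras attached to boxes

**Definition 6.** An *interval* is either $\mathbb Z_N$ or a non-empty set of at most $N-3$ consecutive residues. A *box* is a set of plaquettes $R=I\times J$, where $I$ and $J$ are intervals. Its edges are the edges of its plaquettes.

A cell *touches* $R$ if it has an edge in $R$. The remaining edges of such a cell, if there are any, form its *outer arc*.

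The *generators* of $R$ are the full operator algebras of its edges and the algebras of its outer arcs. They generate an algebra $\mathcal M_R$, and we write $P_R=P_{\mathcal M_R}$.

**Lemma 7.**

*(a) If $R\subseteq U$ are boxes, then $\mathcal M_R\subseteq\mathcal M_U$. Also $\mathcal M_{\mathbb T}=\mathcal B$.*

*(b) For cocommutative $x$, the operator $\pi_j(x)$ lies in $\mathcal M_R$ if $j$ touches $R$, and in $\mathcal M_R'$ otherwise.*

*(c) The projections of the generators of $R$ commute, and their product is $P_R$.*

*Proof.* (a) An outer arc of $R$ consists of edges of $U$ and at most one outer arc of $U$. Expand the coproduct accordingly.

(b) If $j$ touches $R$, start the coproduct with its edges in $R$. Suppose that $j$ does not touch $R$. An outer arc at an incident cell of the other type then contains both common edges consecutively. Lemma 2(a) applies after a cyclic shift at $j$. All other generators clearly commute with $\pi_j(x)$.

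(c) The only generators that might not commute are the outer arcs of a vertex and an incident plaquette. If both common edges lie in $R$, these arcs are disjoint. If neither does, Lemma 2(a) applies. If exactly one does, Lemma 5 applies. A product of commuting orthogonal projections is the projection onto the intersection of their ranges. ∎

**Definition 8.** Boxes $R=I\times J$ and $R'=I'\times J$ are *compatible* if:

- their union $U$ is a box;
- no element of $I\setminus I'$ is adjacent to an element of $I'\setminus I$;
- their overlap $O$ is a box, or a union of two boxes separated by at least three columns on both sides.

The same definition applies with rows and columns exchanged.

If $O$ has two components, their algebras act on disjoint sets of edges, and $P_O$ denotes the product of their projections.

For a family $y_j=\pi_j(x_j)$ with each $x_j$ cocommutative, let $y_R$ be the product over the cells touching $R$. Let $y_{R'\setminus R}$ be the product over the cells touching $R'$ but not $R$.

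**Proposition 9.** *For compatible boxes, $P_RP_{R'}=P_U$. For every $Y\in\mathcal M_{R'}'$,*
$$P_R(y_{R'}Y)=y_{R'\setminus R}\,P_R\big(P_O(y_O)\,Y\big).\tag{3}$$

*Proof.* We first check that, for each cell, its sets of edges in $R$ and in $R'$ are nested.

For a vertex, these sets depend monotonically on the intersections of $I$ and $I'$ with two adjacent columns. Those intersections are nested by Definition 8. A plaquette in $U$ has all its edges in $R$ or all its edges in $R'$. A plaquette outside $U$ has at most one edge in $U$. This proves the claim.

It follows that every generator of $U$ is a generator of $R$ or of $R'$. It also follows, as in Lemma 7(a), that every generator of $R$ is a generator of $U$ or lies in $\mathcal M_{R'}$.

Let $X\in\mathcal M_{R'}'$. By Lemma 7(c), $P_RX=FX$, where $F$ is a product of projections of generators of $U$. Let $\mathcal A$ be any generator of $U$. If it is a generator of $R$, then $P_{\mathcal A}$ fixes $P_RX$. If it is a generator of $R'$, then $P_{\mathcal A}FX=FP_{\mathcal A}X=FX$. Thus $P_RX\in\mathcal M_U'$, which gives $P_RP_{R'}=P_U$.

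An edge of both boxes is an edge of $O$. By nestedness, a cell touching both boxes therefore touches $O$. Hence $y_{R'}=y_{R'\setminus R}\,y_O$, with the first factor in $\mathcal M_R'$. Equation (3) now follows from $P_R=P_RP_O$ and $P_O(y_OY)=P_O(y_O)Y$. ∎

### 2.4 Averaging in the presence of a hole

A *site* is a plaquette together with its lower left corner. It lies in a box if its plaquette does. The family $(y_j)$ has a *hole* at a site if $y_j=1$ at both of its cells.

**Proposition 10.** *Let $y_j=\pi_j(x_j)$, with $x_j$ cocommutative and $\operatorname{tr}x_j=1$. If the family has a hole in the box $R$, then $P_R(y_R)=1$.*

*Proof.* Call a cell *cleared* if its factor is $1$. Let $e$ be an edge of $R$ with endpoints $v,v'$ and adjacent plaquettes $p,p'$. Suppose that $v$ and $p$ are cleared.

The algebra $\mathcal A=\pi_{p,e}(H^*)$ lies in $\mathcal M_R$ and commutes with every remaining factor except possibly $y_{v'}$. Write the coproduct at $v'$ with $e$ last. Lemma 5 and the identity $x_{(1)}\operatorname{tr}(x_{(2)})=\operatorname{tr}(x)1$ give $P_{\mathcal A}(y_{v'})=1$. Since $P_R=P_RP_{\mathcal A}$, we may clear $v'$ without changing $P_R(y_R)$. In the same way, the algebra $\pi_{v,e}(H)$ allows us to clear $p'$.

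Starting at the hole, these moves clear the corners of its plaquette and then the four neighbouring plaquettes. Repeat from each neighbour that lies in $R$. Since $R$ is connected, every cell touching $R$ is eventually cleared. ∎

## 3 Thermalization of the Kitaev model

The letter $C$ denotes constants depending only on $H$, the list in Definition 3 and the bath couplings of Definition 18. They never depend on $N$, $\beta$ or the transition rates.

### 3.1 Thermal conditional expectations

Let $b$ bound the norms of the $h_j$. Put
$$\delta=\tfrac12e^{-2\beta b},\qquad x_j=\frac{e^{-\beta h_j}}{\operatorname{tr}e^{-\beta h_j}},\qquad w_j=\pi_j(x_j).$$
Then $\delta\le x_j\le\delta^{-1}$, and $\sigma$ is proportional to $w_{\mathbb T}$. The element $Z_R=P_R(w_R)$ is positive, invertible and central in $\mathcal M_R$.

**Lemma 11.** *A box with $|R|$ plaquettes satisfies $\|Z_R-1\|\le n^2e^{-\delta^2|R|}$.*

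*Proof.* Write $x_j=\delta+(1-\delta)x_j'$. Then $x_j'$ is positive and cocommutative, with trace one. Thus $w_R$ is the expectation of a random product $y_R$, whose factors are independently $1$ with probability $\delta$ and $\pi_j(x_j')$ otherwise.

The sites are disjoint, so there is no hole in $R$ with probability $(1-\delta^2)^{|R|}$. If there is a hole, then $P_R(y_R)=1$. In every case $0\le P_R(y_R)\le n^2$: bound each of the two factors at one site by $n$ and apply Proposition 10. ∎

**Definition 12.** The *thermal conditional expectation* onto $\mathcal M_R'$ and its trace dual are
$$E_R(X)=Z_R^{-1}P_R(w_RX),\qquad E_{R*}(\rho)=w_RZ_R^{-1}P_R(\rho).$$

We have $E_R(X)=P_R(zXz)$ with $z=(w_RZ_R^{-1})^{1/2}\in\mathcal M_R$. So $E_R$ is indeed a conditional expectation, with Kraus operators in $\mathcal M_R$. For a box $U\supseteq R$, Lemma 7(b) shows that $E_{R*}$ fixes $w_U$. Therefore $E_R$ is an orthogonal projection for the norm
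$$\|X\|_U^2=\tau(w_UX^*X).$$

From now on, states $\rho$ may include a finite-dimensional reference system, on which all maps act trivially. By continuity we may assume that they are faithful. Write
$$D(\rho\|\omega)=\operatorname{Tr}\rho(\log\rho-\log\omega),\qquad D_R=D(\rho\|E_{R*}\rho).$$
The notation $\Phi\le_{cp}\Psi$ means that $\Psi-\Phi$ is completely positive.

The following facts are known [GR, GJLL]. We prove them in Appendix A.

**Lemma 13.** *Let $E$ be a conditional expectation on the $d\times d$ matrices which preserves a faithful state $\sigma_0$.*

*(a) For all states, $D(\rho\|E_*\rho)\le D(\rho\|E_*\omega)\le D(\rho\|E_*\rho)+D(\rho\|\omega)$.*

*(b) Let $\Psi$ be a quantum channel with $\Psi E_*=E_*$ and $(1-\epsilon)E_*\le_{cp}\Psi\le_{cp}(1+\epsilon)E_*$, where $0<\epsilon<1/5$. Then*
$$(1-5\epsilon)D(\rho\|E_*\rho)\le D(\rho\|\Psi\rho).$$

*(c) One has $\mathrm{id}\le_{cp}d\,\|\sigma_0^{-1}\|\,E_*$.*

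**Proposition 14.** *Let $R,R'$ be compatible, and suppose that each component of their overlap has at least $a$ plaquettes. If $\eta=n^2e^{-\delta^2a}\le1/100$, then*
$$D_U\le(1+60\eta)(D_R+D_{R'}).$$

*Proof.* Put $Z_O=P_O(w_O)$, the product of the elements $Z$ of the components of $O$. By (3),
$$E_{R*}E_{R'*}(\rho)=w_U^{1/2}\,Z_R^{-1}P_R\big(Z_OZ_{R'}^{-1}P_{R'}(\rho)\big)\,w_U^{1/2}.$$
To obtain this symmetric form, note that $w_{R'\setminus R}$ lies in $\mathcal M_R'\cap\mathcal M_{R'}$. It therefore commutes with the argument of $P_R$, and also with its value.

The positive element $Z_OZ_{R'}^{-1}$ commutes with the range of $P_{R'}$, and $Z_R^{-1}$ commutes with the range of $P_R$. Each may thus be bounded by scalars in the completely positive order. Replacing both by $1$ leaves $w_U^{1/2}P_U(\rho)w_U^{1/2}$, by Proposition 9. This differs from $E_{U*}(\rho)$ only by the central factor $Z_U$.

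At most five factors $Z^{\pm1}$ occur, and each $Z$ is within $\eta$ of $1$ by Lemma 11. Hence
$$(1-6\eta)E_{U*}\le_{cp}E_{R*}E_{R'*}\le_{cp}(1+6\eta)E_{U*}.$$
Lemma 13(b) and (a) now give
$$(1-30\eta)D_U\le D(\rho\|E_{R*}E_{R'*}\rho)\le D_R+D_{R'}.\qquad∎$$

### 3.2 Towards the Arrhenius law: moving a hole

Proposition 14 requires overlaps whose area is exponential in $\beta$. For smaller boxes we need an estimate that is polynomial in their size.

**Proposition 15.** *Let $R=I\times J\subseteq U$ be boxes. There are distinct intervals $I_1,\dots,I_r\subseteq I$ of length at most five, with $r\le|I|$, such that*
$$\|X-E_RX\|_U\le\delta^{-8}\sum_{k=1}^r\|X-E_{I_k\times J}X\|_U\qquad(X\in\mathcal B).$$
*The same holds in the other direction.*

*Proof.* We may assume $|I|>5$. If $I=\{1,\dots,m\}$ is a proper interval, take $I_k=\{k,k+1\}$ for $k<m$. If $I=\mathbb Z_N$, take these intervals for $k\le N-4$ and finish with $I_{N-3}=\{N-3,\dots,N,1\}$.

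Put $Q_k=I_k\times J$ and $R_k=Q_1\cup\dots\cup Q_k$. Then $R_k$ and $Q_{k+1}$ are compatible. Their overlap is column $k+1$, together with column $1$ in the step that closes the circle.

Fix a row in $J$, and let $s_i$ be its site in column $i$. Let $w^{(k)}$ be the family obtained from $(w_j)$ by making holes at $s_1$ and $s_{k+1}$. Define
$$\Psi_k(X)=P_{R_k}\big(w^{(k)}_{R_k}X\big),\qquad F_k(X)=P_{Q_k}\big(w^{(k)}_{Q_k}X\big).$$
Both maps are unital by Proposition 10. They are therefore conditional expectations onto $\mathcal M_{R_k}'$ and $\mathcal M_{Q_k}'$, and they preserve $w_U^{(k)}$.

We claim that $\Psi_{k+1}=\Psi_kF_{k+1}$. Each component of the overlap $O=R_k\cap Q_{k+1}$ contains a hole of $w^{(k)}$, so $P_O(w_O^{(k)})=1$. Proposition 9 gives
$$F_{k+1*}\Psi_{k*}(\rho)=w^{(k+1)}_{Q_{k+1}}\;w^{(k)}_{R_k\setminus Q_{k+1}}\;P_{R_{k+1}}(\rho).$$
The families $w^{(k)}$ and $w^{(k+1)}$ differ only at cells touching $Q_{k+1}$. The right-hand side is thus $\Psi_{k+1*}(\rho)$, as claimed.

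With $\Psi_0=\mathrm{id}$, and since $F_kE_{Q_k}=E_{Q_k}$, we obtain
$$X-\Psi_rX=\sum_{k=1}^r\Psi_{k-1}(1-F_k)(X-E_{Q_k}X).$$

The weights $w_U^{(k)}$ and $w_U$ differ in four factors, so
$$\delta^4w_U\le w_U^{(k)}\le\delta^{-4}w_U.$$
The maps $\Psi_k$ and $1-F_k$ are orthogonal projections for the weight $w_U^{(k)}$. Each therefore has norm at most $\delta^{-4}$ for $\|\cdot\|_U$. Finally, $\Psi_rX\in\mathcal M_R'$, so $\|X-E_RX\|_U\le\|X-\Psi_rX\|_U$. ∎

Only two holes are present at any step, so the cost in $\beta$ does not accumulate along the box.

Call a box *small* if both its sides have length at most five. Let $\mathcal D_U$ be the sum of $D_Q$ over all small boxes $Q\subseteq U$.

**Proposition 16.** *If both sides of $U$ have length at most $m$, then $D_U\le Cm^4\delta^{-33}\mathcal D_U$.*

*Proof.* Apply Proposition 15 in both directions, and then the Cauchy–Schwarz inequality. This gives
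$$\|X-E_UX\|_U^2\le m^2\delta^{-32}\sum_{Q\subseteq U\text{ small}}\|X-E_QX\|_U^2.$$
Let $r$ be the number of small boxes in $U$, and let $\Phi$ be the mean of their maps $E_Q$. It is a positive contraction with $\Phi E_U=E_U\Phi=E_U$. The inequality shows that, as an operator for $\|\cdot\|_U$,
$$\|\Phi^k-E_U\|\le\theta_k:=\exp\!\big(-k\delta^{32}/(m^2r)\big).$$

We now convert this into a bound in the completely positive order. The algebra $\mathcal M_U$ acts on $O(m^2)$ edges. Let $d$ be the dimension of their joint Hilbert space. Choose $\Lambda=(n/\delta)^{Cm^2}$ so that it bounds $d$, $\|w_U^{\pm1}\|$ and $\|Z_U^{\pm1}\|$. For the Hilbert–Schmidt norm we then have $\|\Phi^k-E_U\|\le\Lambda\theta_k$.

Choose a $\tau$-orthonormal basis $(u_a)$ of $\mathcal M_U$. All the maps under consideration have the form
$$X\mapsto\sum_{a,a'} c_{aa'}u_a^*Xu_{a'}$$
with $c$ Hermitian. Such a map is completely positive exactly when $c\ge0$.

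The maps $X\mapsto u_a^*Xu_{a'}$ are orthonormal for the normalized trace on $\operatorname{End}(\mathcal B)$. Hence the matrix of $\Phi^k-E_U$ has norm at most $\Lambda\theta_k$. By (1), the matrix of $P_U$ has eigenvalues $\tau(e^i_{11})/k_i\ge d^{-2}$. Since $E_U(X)=P_U(zXz)$ with $z^2=w_UZ_U^{-1}$, the matrix of $E_U$ is at least $\Lambda^{-4}$.

Take $k=\lceil m^2r\delta^{-32}\log(10\Lambda^5)\rceil$. Then
$$0.9\,E_U\le_{cp}\Phi^k\le_{cp}1.1\,E_U,$$
so Lemma 13(b) gives $D_U\le2D(\rho\|\Phi_*^k\rho)$.

On the other hand, convexity and Lemma 13(a) give
$$D(\rho\|\Phi_*\omega)\le\mathcal D_U/r+D(\rho\|\omega)$$
for every state $\omega$. Iterating yields $D(\rho\|\Phi_*^k\rho)\le(k/r)\mathcal D_U$. Since $k/r\le Cm^4\delta^{-33}$, the proof is complete. ∎

### 3.3 Factorization of entropy on all scales

**Proposition 17.** *For every $N\ge8$, one has $D_{\mathbb T}\le C\delta^{-65}\mathcal D_{\mathbb T}$.*

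*Proof.* Put $m_0=\lceil C_0\delta^{-8}\rceil$. Choose $C_0$, depending only on $n$, so large that
$$n^2e^{-\delta^2\sqrt m}\le m^{-1/2}\le1/100\qquad(m\ge m_0).$$
This is possible because $\delta^2\sqrt m\ge m^{1/4}$ in this range.

Suppose first that $N>m_0$, and fix an interval $J$. Let $\Gamma(t)$ be the least constant such that
$$D_{I\times J}\le\Gamma(t)\,\mathcal D_{I\times J}$$
for all states and all proper intervals $I$ of length at most $t$.

Let $t\ge m_0$, and let $I$ be proper of length $m\in(t,3t/2]$. Its middle third contains $r=\lfloor\sqrt m/4\rfloor$ disjoint intervals $O_i$ of length $\lceil\sqrt m\rceil$. Each $O_i$ is the overlap of two intervals that cover $I$ and have length at most $t$. Proposition 14 gives
$$D_{I\times J}\le(1+60m^{-1/2})\,\Gamma(t)\,\big(\mathcal D_{I\times J}+\mathcal D_{O_i\times J}\big).$$

Average over $i$, using $\sum_i\mathcal D_{O_i\times J}\le\mathcal D_{I\times J}$ and $1/r\le5m^{-1/2}$. We obtain
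$$\Gamma(3t/2)\le e^{65/\sqrt t}\,\Gamma(t).$$
The exponents are summable along a geometric sequence. Hence $\Gamma(t)\le C\,\Gamma(m_0)$ for all $t$.

Next cover $\mathbb Z_N$ by two proper intervals whose overlap has two components, each of length at least $\sqrt N$ and separated by at least three columns. Proposition 14 shows that passing to $\mathbb Z_N\times J$ costs a further factor of at most four.

We have reduced the first side to length at most $m_0$, at a bounded cost that is independent of $J$. The same argument reduces the second side. If $N\le m_0$, no reduction is needed. Proposition 16 now gives the constant $Cm_0^4\delta^{-33}\le C\delta^{-65}$. ∎

### 3.4 Rapid mixing of the Davies semigroup

**Definition 18.** Fix finitely many self-adjoint operators $V_a$ which generate the operator algebra of one edge. Let $V_{e,a}$ be their copies on the edge $e$, and write
$$e^{it\mathsf H}V_{e,a}e^{-it\mathsf H}=\sum_\omega e^{-i\omega t}V_{e,a}(\omega).$$
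Choose rates $g(\omega)>0$ with $g(-\omega)=e^{-\beta\omega}g(\omega)$. The *Davies generator* is $\mathcal L=\sum_e\mathcal L_e$, where
$$\mathcal L_e(X)=\sum_{a,\omega}g(\omega)\Big(V_{e,a}(\omega)^*XV_{e,a}(\omega)-\tfrac12\{V_{e,a}(\omega)^*V_{e,a}(\omega),X\}\Big).$$
Let $g_{\min}$ be the smallest rate that occurs.

Since the terms of $\mathsf H$ commute, $V_{e,a}(\omega)$ depends only on the four cells containing $e$. In particular, the frequencies belong to a fixed finite set. Each $\mathcal L_e$ is *GNS-symmetric*, that is, self-adjoint for $\langle X,Y\rangle=\operatorname{Tr}(\sigma X^*Y)$. For the usual Glauber and Metropolis rates, $g_{\min}\ge e^{-C(1+\beta)}$.

**Proposition 19** ([GR, Theorem 3.3]). *There is an absolute constant $c_0>0$ with the following property. Let $\mathcal K$ be a Lindblad generator on a matrix algebra, GNS-symmetric for a faithful state. Let $\mu$ be its spectral gap and $E=\lim_{t\to\infty}e^{t\mathcal K}$. If $\mathrm{id}\le_{cp}cE_*$, then every state, with any finite-dimensional reference system, satisfies*
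$$-\operatorname{Tr}\big[\mathcal K_*(\rho)(\log\rho-\log E_*\rho)\big]\ge c_0\frac{\mu}{c}\,D(\rho\|E_*\rho).$$

We can now prove the main result.

**Theorem 20.** *Let $H$ be a finite-dimensional C\*-Hopf algebra, and consider a Hamiltonian as in Definition 3 with a bath as in Definition 18. There is a constant $C$, independent of $N\ge8$, of $\beta\ge0$ and of the rates, with the following property.*

*For every state $\rho$ of the lattice and a finite-dimensional reference system, with reference marginal $\rho_{\rm ref}$,*
$$D\big(e^{t\mathcal L_*}\rho\,\big\|\,\sigma\otimes\rho_{\rm ref}\big)\le e^{-\alpha t}D(\rho\|\sigma\otimes\rho_{\rm ref}),\qquad \alpha=g_{\min}\,e^{-C(1+\beta)}.$$

*Proof.* Put
$$\mathrm{EP}_e=-\operatorname{Tr}\big[\mathcal L_{e*}(\rho)\big(\log\rho-\log(\sigma\otimes\rho_{\rm ref})\big)\big].$$
This is non-negative by data processing.

For a small box $Q$, let $Q^+$ be the set of edges of the cells touching $Q$, and put $\mathcal K=\sum_{e\in Q^+}\mathcal L_e$. This generator acts on a bounded number of edges. On those edges it is GNS-symmetric for the Gibbs state $\sigma_0$ of the cells having an edge in $Q^+$, and $\|\sigma_0^{-1}\|\le e^{C(1+\beta)}$. Its Dirichlet form is
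$$-\operatorname{Tr}(\sigma_0X^*\mathcal KX)=\tfrac12\sum_{e\in Q^+}\sum_{a,\omega}g(\omega)\operatorname{Tr}\big(\sigma_0[V_{e,a}(\omega),X]^*[V_{e,a}(\omega),X]\big).$$

Thus $\ker\mathcal K$ is the commutant of the operators $V_{e,a}(\omega)$. These operators do not depend on $\beta$ or on the rates, and only finitely many local configurations occur. Consequently,
$$\sum_{e,a,\omega}\|[V_{e,a}(\omega),X]\|_{\rm HS}^2\ge C^{-1}\operatorname{dist}_{\rm HS}(X,\ker\mathcal K)^2.$$
Since $\|\sigma_0^{-1}\|^{-1}\le\sigma_0\le1$, the gap of $\mathcal K$ is at least $g_{\min}e^{-C(1+\beta)}$.

Let $E=\lim_{t\to\infty} e^{t\mathcal K}$. Lemma 13(c) and Proposition 19 give
$$D(\rho\|E_*\rho)\le g_{\min}^{-1}e^{C(1+\beta)}\sum_{e\in Q^+}\mathrm{EP}_e.$$
Here we used that the logarithms of two faithful $E_*$-invariant states differ by an element of $\ker\mathcal K$.

Because $\sum_\omega V_{e,a}(\omega)=V_{e,a}$, the kernel of $\mathcal K$ commutes with all operators on $Q^+$. It therefore lies in $\mathcal M_Q'$. Both $E$ and $E_Q$ preserve $\sigma$, so $E_{Q*}E_*=E_*$. Lemma 13(a) then gives $D_Q\le D(\rho\|E_*\rho)$.

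Each edge belongs to boundedly many sets $Q^+$. Also $E_{\mathbb T*}\rho=\sigma\otimes\rho_{\rm ref}$. Summing over $Q$ and applying Proposition 17, we find
$$D(\rho\|\sigma\otimes\rho_{\rm ref})\le g_{\min}^{-1}e^{C(1+\beta)}\sum_e\mathrm{EP}_e.$$
Along the semigroup, $\sum_e\mathrm{EP}_e$ is minus the derivative of the left-hand side. Grönwall's inequality finishes the proof. ∎

**Corollary 21.** *The spectral gap of $\mathcal L$ is at least $\alpha/2$. Moreover, for every state and every $0<\epsilon<1$,*
$$\|e^{t\mathcal L_*}\rho-\sigma\otimes\rho_{\rm ref}\|_1\le\epsilon\qquad\text{whenever}\qquad t\ge g_{\min}^{-1}\,e^{C(1+\beta)}\log(N/\epsilon).$$

*Proof.* For the gap, apply Theorem 20 to $\sigma+sX$, where $X$ is a traceless self-adjoint eigenvector of $\mathcal L_*$, and expand to second order in $s$. For the second assertion, Lemma 13(c) bounds the initial relative entropy by $C(1+\beta)N^2$. Now apply Theorem 20 and Pinsker's inequality. ∎

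**Remark 22.** After the time in Corollary 21, the lattice is nearly uncorrelated with any reference system. No decoder can then recover the stored information, whether classical or quantum.

We have not optimized $C$. We also make no claim about models with domain walls, or about string-net models that do not come from a Hopf algebra. For these, the question is whether Propositions 9 and 10 have suitable analogues, and we leave it for future work.

## Appendix A. Relative entropy and the completely positive order

*Proof of Lemma 13.* In a suitable block decomposition, the dual of a conditional expectation has the form
$$E_*\rho=\bigoplus_i\operatorname{Tr}_2(p_i\rho p_i)\otimes\omega_i,$$
where the $p_i$ are the block projections and the $\omega_i$ are states.

(a) The block form shows that the difference of the logarithms of two invariant states lies in the range of $E$. This gives the chain rule
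$$D(\rho\|E_*\omega)=D(\rho\|E_*\rho)+D(E_*\rho\|E_*\omega).$$
Both inequalities follow from positivity and data processing.

(b) We follow the method of [GR]. For a faithful state $\xi$ and self-adjoint $X$, put
$$|X|_\xi^2=\int_0^\infty\operatorname{Tr}\big[X(\xi+s)^{-1}X(\xi+s)^{-1}\big]\,ds.$$
This expression is decreasing and homogeneous of degree $-1$ in $\xi$. Hence $\xi\le c\xi'$ implies $|X|_{\xi'}^2\le c|X|_\xi^2$.

Let $\xi=E_*\rho$, and define a norm by
$$\nu(X)^2=\int_0^1(1-t)\,|X|^2_{t\rho+(1-t)\xi}\,dt.$$
Taylor's formula gives $D(\rho\|\xi)=\nu(\rho-\xi)^2$.

The map $\Theta=E_*+\epsilon^{-1}(\Psi-E_*)$ is a channel which fixes $\xi$ and satisfies $\Theta\le_{cp}2E_*$. So $\zeta=\Theta\rho$ is a state with
$$\zeta\le2\xi,\qquad D(\zeta\|\xi)\le D(\rho\|\xi),\qquad \Psi\rho=\xi+\epsilon(\zeta-\xi).$$
Using $t\rho+(1-t)\xi\ge(1-t)\xi$, and then Taylor's formula for $D(\zeta\|\xi)$, we get
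$$\nu(\zeta-\xi)^2\le|\zeta-\xi|_\xi^2\le4D(\zeta\|\xi)\le4D(\rho\|\xi).$$
Since $\Psi\rho\le(1+\epsilon)\xi$, Taylor's formula for $D(\rho\|\Psi\rho)$ and the triangle inequality give
$$D(\rho\|\Psi\rho)\ge\frac{\nu(\rho-\Psi\rho)^2}{1+\epsilon}\ge\frac{(1-2\epsilon)^2}{1+\epsilon}D(\rho\|\xi)\ge(1-5\epsilon)D(\rho\|\xi).$$

(c) Since $\sigma_0$ is invariant, every eigenvalue $t_a$ of every $\omega_i$ is at least $\|\sigma_0^{-1}\|^{-1}$. The operators $K_a=\sqrt{t_a}\,(1\otimes|a\rangle\langle a|)$ are among the Kraus operators of $E_*$, and $1=\sum_at_a^{-1/2}K_a$. The Cauchy–Schwarz inequality gives $\mathrm{id}\le_{cp}\big(\sum_at_a^{-1}\big)E_*$. The sum has at most $d$ terms. ∎

## References

[AFH] R. Alicki, M. Fannes, M. Horodecki, *On thermalization in Kitaev's 2D model*, J. Phys. A 42 (2009), 065303.

[BAP] B. J. Brown, A. Al-Shimary, J. K. Pachos, *Entropic barriers for two-dimensional quantum memories*, Phys. Rev. Lett. 112 (2014), 120503.

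[BMCA] O. Buerschaper, J. M. Mombelli, M. Christandl, M. Aguado, *A hierarchy of topological tensor network states*, J. Math. Phys. 54 (2013), 012201.

[Ce] F. Cesi, *Quasi-factorization of the entropy and logarithmic Sobolev inequalities for Gibbs random fields*, Probab. Theory Related Fields 120 (2001).

[Da] E. B. Davies, *Markovian master equations*, Comm. Math. Phys. 39 (1974).

[GJLL] L. Gao, M. Junge, N. LaRacuente, H. Li, *Complete positivity order and relative entropy decay*, arXiv:2209.11684.

[GR] L. Gao, C. Rouzé, *Complete entropic inequalities for quantum Markov chains*, Arch. Ration. Mech. Anal. 245 (2022).

[Ha] M. B. Hastings, *Topological order at nonzero temperature*, Phys. Rev. Lett. 107 (2011), 210501.

[KB] M. J. Kastoryano, F. G. S. L. Brandão, *Quantum Gibbs samplers: the commuting case*, Comm. Math. Phys. 344 (2016).

[Ki] A. Yu. Kitaev, *Fault-tolerant quantum computation by anyons*, Ann. Physics 303 (2003).

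[KLT] A. Kómár, O. Landon-Cardinal, K. Temme, *Necessity of an energy barrier for self-correction of Abelian quantum doubles*, Phys. Rev. A 93 (2016), 052337.

[Ko] V. Koppen, *Defects in Kitaev models and bicomodule algebras*, arXiv:2001.10578.

[LPP] A. Lucia, D. Pérez-García, A. Pérez-Hernández, *Thermalization in Kitaev's quantum double models via tensor network techniques*, Forum Math. Sigma 11 (2023).

[S+] S. Stengele et al., *Modified logarithmic Sobolev inequalities for CSS codes*, preprint (2025).

[Te] K. Temme, *Thermalization time bounds for Pauli stabilizer Hamiltonians*, Comm. Math. Phys. 350 (2017).
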